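\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bE}{{\bf E}}
\newcommand{\ib}{{\bar\imath}}

\begin{document}
\title{Finite-Energy Spinning Strings Driven by NS Flux on Deformed
$AdS_5\times T^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Klebanov-Tseytlin background admits rigidly spinning closed
strings of finite energy which extend along the radial direction and on which
the Neveu-Schwarz flux exerts a nonzero force. Such a string exists for every
triple of spins with $|J_A|,|J_B|<J_R$ and $J_R\geq 22\,g_sM$. Above an explicit
threshold it can be chosen folded or circular on each two-sphere independently.
We also classify the solutions at constant radius within the standard spinning
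ansatz, and show that the multi-spin circular strings left undecided in earlier
work do not exist. At large spin we derive the energy/charge relation, the radial
profile and, for two-spin strings, the leading contribution of the $B$-field to
the energy.
\end{abstract}
\maketitle

\section{Introduction}

Classical spinning strings \cite{GKP,FT} give access to gauge/string duality far
from the BPS sector. On $AdS_5\times S^5$ they are governed by an integrable
system \cite{AFRT}, and their energies can be compared with spin chains
\cite{BMSZ,Kru}. Less is known on $AdS_5\times T^{1,1}$. Explicit solutions were
found in sectors with one dynamical angle \cite{Schv,Kim,BT}, and the fast-string
limit is understood \cite{BK}, but the full model is not integrable \cite{BPZ}.
Neither is string motion on the Klebanov-Strassler background \cite{BDGP}. A
Neveu-Schwarz (NS) field is compatible with integrability in special cases, such
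as $AdS_3\times S^3$ \cite{HN} or $T^{1,1}$ with a critical two-form
\cite{ABL,IKY}, but the radially dependent field of the cascading gauge theory is
not among them.

Spinning strings on the Klebanov-Tseytlin (KT) background \cite{KT} were studied
by Wang \cite{Wang}, who obtained point-like strings, circular strings at constant
radius, and strings folded along the radius. That work left three problems. The
NS field plays a trivial role in every solution found. All the radially extended
solutions reach $r=\infty$ and have infinite energy. Finally, it could not be
decided whether there are constant-radius strings that both rotate and extend on
the two spheres of $T^{1,1}$. To our knowledge these problems have remained open.

The purpose of this paper is to settle all three, within the ansatz called type A
in \cite{Wang}. Our results are as follows.
\begin{itemize}
\item[-] The undecided constant-radius strings do not exist. A closed string
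feels the NS force if and only if it is radially extended.
\item[-] Radially extended strings of finite energy exist with arbitrarily
prescribed spins in the cone $|J_A|,|J_B|<J_R$, once $J_R$ exceeds an explicit
threshold. They stay in the region of positive five-form flux, and their energy
obeys explicit upper and lower bounds. This is the main result, and it is not
perturbative.
\item[-] At large spin the energy and the radial profile are given by elliptic
functions. For two-spin strings the $B$-field first changes the energy at relative
order $(g_sM/J_R)^6$, with a coefficient that we compute.
\end{itemize}

We do not try to integrate the equations of motion. Instead we minimize the energy
at fixed spins in a symmetry class that excludes point-like strings. The reduction
of a rigid string to a particle problem is standard (see e.g.\ \cite{IK}), and
minimization at fixed spin was used in \cite{FGL} to characterize the known folded
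string on $\mathbb{R}\times S^2$. The difficulty particular to the KT geometry is
to show that the minimizer is not pulled into the singular region.

In section 2 we reduce the sigma model to a mechanical system. Section 3 treats
strings at constant radius. The existence result is stated and proved in section
4, and the large-spin limit is derived in section 5. Section 6 contains a summary
and the limitations of the results.

\section{String sigma model on the Klebanov-Tseytlin background}

\subsection{The background}

Let $r_s$ be the position of the naked singularity and put $u=\ln(r/r_s)$. The KT
warp factor is $h=L^4u/r^4$ with $L^4=\frac{81}{8}(g_sM\alpha')^2$. In the notation
of \cite{Wang}, $L^4=aR^4$ and $r_s=r_0e^{-1/a}$. We keep the string at a point of
$\mathbb{R}^3$ and set $t=r_sx^0/L^2$. Then
\begin{eqnarray}
\frac{ds_{10}^2}{L^2}&=&-\frac{e^{2u}}{\sqrt u}\,dt^2+\sqrt u\,\Big[du^2
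+\frac16\sum_{i=1}^2(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2)
+\frac19\Big(d\psi+\sum_{i=1}^2\cos\theta_i\,d\phi_i\Big)^2\Big],\nn\\
\frac{B_2}{L^2}&=&\beta u\,\Omega,\qquad
\Omega=\frac16(\sin\theta_1\,d\theta_1\wedge d\phi_1
-\sin\theta_2\,d\theta_2\wedge d\phi_2),\qquad \beta=\sqrt2 .
\label{bg}
\end{eqnarray}
We have dropped a constant multiple of $\Omega$ from $B_2$, since it affects
neither the equations nor the charges below. The five-form flux is positive for
$u>1/4$, which we call the physical region. The point-like strings of \cite{Wang}
sit at $u=1/2$, that is, at $r_*=\sqrt e\,r_s$.

We keep $\beta$ as a parameter in order to trace the NS field. All results hold
for $0<\beta\leq\sqrt2$. This range includes $\beta=1/\sqrt2$, which corresponds to
the angular equations as printed in \cite{Wang}.

\subsection{Reduction of the sigma model}

In conformal gauge the Lagrangian is
\begin{equation}
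{\cal L}=\frac{\cT}{2}\big(|\pa_\tau X|^2-|\pa_\sigma X|^2\big)
-\cT\beta u\,\Omega(\pa_\tau X,\pa_\sigma X),\qquad
\cT=\frac{L^2}{2\pi\alpha'}=\frac{9g_sM}{4\sqrt2\,\pi},
\label{lag}
\end{equation}
with norms taken in the metric $ds_{10}^2/L^2$. We use the standard tension, so our
charges are half of those in \cite{Wang}. The type A ansatz is
\begin{equation}
t=\tau,\qquad\psi=\omega\tau,\qquad\phi_i=\omega_i\tau,\qquad
q=(u,\theta_1,\theta_2)=q(\sigma).
\label{ansatz}
\end{equation}
The period of $\sigma$ is left free, because a common rescaling of $\tau$ and
$\sigma$ brings it to $2\pi$. The $\theta_i$ range over $\mathbb{R}$. A shift
$\theta_i\to\theta_i+2\pi$ equals $\psi\to\psi+2\pi$, and $\psi$ has period $4\pi$.
Hence the two winding numbers of a closed string must have an even sum.

We write $\ep_1=-\ep_2=1$, $\ib=3-i$ and
\begin{eqnarray}
&&x_i=\omega_i\cos\theta_i,\qquad
\xi_0=\frac{\omega+x_1+x_2}{3},\qquad
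\xi_i=\frac{\omega_i\sin\theta_i}{\sqrt6},\nn\\
&&V=\xi_0^2+\xi_1^2+\xi_2^2,\qquad\mu=\frac{x_1-x_2}{6},\qquad
|dq|^2=du^2+\frac{d\theta_1^2+d\theta_2^2}{6}.
\end{eqnarray}
On (\ref{ansatz}) the Noether currents of $t,\psi,\phi_i$ have no
$\sigma$-component and do not depend on $\tau$, so these four equations hold. The
off-diagonal conformal constraint holds as well.

For a positive function ${\cal N}(q)$ and a parameter $\lambda$, consider
\begin{equation}
L_{\cal N}=\frac{1}{2{\cal N}}\Big|\frac{dq}{d\lambda}\Big|^2
+\frac{\cal N}{2}(e^{2u}-uV)+\beta u\frac{d\mu}{d\lambda}.
\label{LN}
\end{equation}
Substituting (\ref{ansatz}) gives ${\cal L}=-\cT L_{\cal N}$ with $\lambda=\sigma$
and ${\cal N}=u^{-1/2}$. The remaining conformal constraint says that the
Hamiltonian of $L_{\cal N}$ vanishes. This Hamiltonian is ${\cal N}$ times that of
$L_1$, so the zero-energy solutions for different ${\cal N}$ agree after the
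reparametrization $ds={\cal N}d\lambda$. With a prime for $d/ds$, the string
equations are therefore
\begin{eqnarray}
u''&=&e^{2u}-\tfrac12V+\beta\mu',\label{equ}\\
\theta_i''&=&\omega_i\sin\theta_i\Big[\frac u3(2\omega+2x_\ib-x_i)
+\ep_i\beta u'\Big],\label{eqth}\\
|q'|^2&=&e^{2u}-uV.\label{vir}
\end{eqnarray}
The terms containing $\beta$ are the NS force. All solutions are real-analytic. By
a closed string we mean a solution that closes up with $0<u<\infty$ everywhere.

\subsection{Conserved charges}

Put $J_1=J_A=P_{\phi_1}$, $J_2=J_B=P_{\phi_2}$ and $J_R=P_\psi$, and let $E$ be the
energy conjugate to $x^0$. From (\ref{lag}) and $d\sigma=\sqrt u\,ds$,
\begin{eqnarray}
E&=&\frac{r_s}{2\pi\alpha'}\oint e^{2u}ds,\qquad\qquad
J_R=\frac{\cT}{3}\oint u\,\xi_0\,ds,\nn\\
J_i&=&\cT\oint u\Big(\frac{\xi_0\cos\theta_i}{3}
+\frac{\xi_i\sin\theta_i}{\sqrt6}
+\frac{\ep_i\beta}{6}\,\theta_i'\sin\theta_i\Big)ds .
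\label{charges}
\end{eqnarray}

\section{Solutions with $r'=0$}
\label{sec:const}

In this section we prove the following statement, for all values of
$\omega,\omega_1,\omega_2$.

\medskip\noindent{\bf Proposition.} {\it A closed string of the form
(\ref{ansatz}) at constant radius satisfies
$\omega_1\theta_1'\equiv\omega_2\theta_2'\equiv0$.}
\medskip

By (\ref{eqth}), on each sphere either $\omega_i=0$ and $\theta_i$ is linear, or
$\theta_i$ is constant with $\sin\theta_i\,(2\omega+2x_\ib-x_i)=0$. In particular,
the series solutions whose existence was left open in section 3.2 of \cite{Wang}
do not exist.

Let $u>0$ be constant and put $c=u/3$. We must show that $x_1$ and $x_2$ are
constant. Equation (\ref{equ}) becomes
\begin{equation}
x_1'-x_2'=A(x_1,x_2)\equiv\frac{3V-6e^{2u}}{\beta}
=\frac{4x_1x_2-x_1^2-x_2^2}{6\beta}+\mbox{terms of degree}\leq1 .
\label{A}
\end{equation}
If one $x_i$ is constant, the other is a periodic solution of an autonomous
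first-order equation and is constant too. So suppose that neither is constant. We
derive a contradiction in two complementary cases.

\subsection{Algebraically independent $x_1$ and $x_2$}

Suppose that $x_1(s),x_2(s)$ obey no polynomial relation. Put
$y_i=\omega_i^2-x_i^2$, $Y=y_1+y_2$ and $C=6(e^{2u}-uV)$, all of which are
polynomials in $x_1,x_2$. Equations (\ref{vir}) and (\ref{eqth}) give
\begin{equation}
\frac{x_1'^2}{y_1}+\frac{x_2'^2}{y_2}=C,\qquad
x_i''=-\frac{x_ix_i'^2}{y_i}-c\,y_i(2\omega+2x_\ib-x_i).
\label{xeq}
\end{equation}
With $Z=y_2x_1'+y_1x_2'$, equation (\ref{A}) and the first of (\ref{xeq}) imply
\begin{equation}
x_1'=\frac{Z+y_1A}{Y},\qquad x_2'=\frac{Z-y_2A}{Y},\qquad
Z^2=y_1y_2\,(YC-A^2).
\label{Z}
\end{equation}
The coefficient of $x_2^4$ in $YC-A^2$ is $-u/3-1/(36\beta^2)\neq0$. Since
$\omega_1\neq0$, the polynomial $Z^2$ thus contains the factor $x_1-\omega_1$
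exactly once. It is not a square, so $1$ and $Z$ are linearly independent over
$\mathbb{C}(x_1,x_2)$.

Now differentiate (\ref{A}), insert (\ref{xeq}) and (\ref{Z}), and compare the
coefficients of $Z$. This gives the polynomial identity
\begin{equation}
-2(x_1+x_2)A=Y\,(\pa_1A+\pa_2A).
\end{equation}
The coefficient of $x_1^3$ is $1/(3\beta)$ on the left and $-1/(3\beta)$ on the
right, a contradiction.

\subsection{Algebraically dependent $x_1$ and $x_2$}

Now suppose that $x_1,x_2$ obey a polynomial relation. By (\ref{Z}), the field
generated over $\mathbb{C}$ by $e^{{\rm i}\theta_1},e^{{\rm i}\theta_2},
\theta_1',\theta_2'$ has transcendence degree one. By (\ref{eqth}) it is closed
under $d/ds$. It is therefore the function field of a compact Riemann surface, on
which $d/ds$ is a nonzero meromorphic vector field. This justifies a leading-order
analysis of Kovalevskaya type.

Take a pole of $x_1$, with local coordinate $z$. If $x_2$ has a pole of higher
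order there, exchange the two spheres, which only reverses the sign of $\beta$. Then
\begin{equation}
x_1\simeq bz^{-l},\qquad \frac{x_2}{x_1}\to\rho,\qquad
\frac{d}{ds}\simeq fz^{1-d}\frac{d}{dz},
\end{equation}
with $l\geq1$, $d\in\mathbb{Z}$, $bf\neq0$ and $\rho$ finite. If $x_i$ has a pole of
order $l_i$, then $\omega_i\sin\theta_i\simeq\pm{\rm i}x_i$ and
$\theta_i'\simeq\mp{\rm i}\,l_ifz^{-d}$. For such $i$, (\ref{eqth}) reads
\begin{equation}
l_i\,d\,f^2z^{-2d}+O(z^{1-2d})=c\,x_i(2\omega+2x_\ib-x_i)\,(1+O(z)).
\label{pole}
\end{equation}
The right side has a pole of order exactly $2l$ for $i=1$ if $\rho\neq\frac12$, and
for $i=2$ if $\rho=\frac12$. In both cases $d=l$.

Put $\eta=b/(lf)\neq0$. The coefficients of $z^{-2l}$ in (\ref{pole}) and (\ref{A})
give
\begin{equation}
c\eta^2(2\rho-1)=1,\qquad c\eta^2\rho(2-\rho)=1\ \ \mbox{if }\rho\neq0,\qquad
\eta(1-4\rho+\rho^2)=6\beta(1-\rho).
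\end{equation}
The first two relations leave only $\rho=0,\pm1$.
\begin{itemize}
\item[-] For $\rho=1$ the third relation gives $\eta=0$.
\item[-] For $\rho=0$ it gives $\eta=6\beta$, whereas $c\eta^2=-1$.
\item[-] For $\rho=-1$ it gives $\eta=2\beta$, whereas $c\eta^2=-1/3$.
\end{itemize}
All three are impossible, since $c>0$ and $\beta$ is real. This proves the
Proposition.

\subsection{Radial extension and the NS force}
\label{sec:force}

It follows that {\it the NS force on a closed string vanishes identically if and
only if its radius is constant}. If $u$ is constant, the Proposition gives
$\mu'=0$, and the force vanishes. Conversely, suppose that the force vanishes and
$u'\not\equiv0$. By analyticity $\omega_i\sin\theta_i\equiv0$ for both $i$, so $V$
and $\mu$ are constant. Evaluating (\ref{equ}) at the extrema of $u$ gives
$e^{2u_{\max}}\leq V/2\leq e^{2u_{\min}}$, so $u$ is constant after all.

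The last argument also shows why the choice $\omega_1=\omega_2=0$, made for the
radially folded strings of \cite{Wang}, cannot give a closed string at finite radius.

\section{Folded and circular solutions with $r'\neq0$}
\label{sec:exist}

\subsection{Boundary conditions and statement of the result}

Fix spins with $|J_i|<J_R$ and put $\nu_i=J_i/J_R$. We build the string from $n$
congruent cells, each of unit length in a parameter $\zeta$. A dot now denotes
$d/d\zeta$. We require $u(\zeta+1)=u(\zeta)$ and choose one of two rules for each
sphere.
\begin{itemize}
\item[-] Folded: $\theta_i(\zeta+1)=-\theta_i(\zeta)$ if $\nu_i\geq0$, and
$\theta_i(\zeta+1)=2\pi-\theta_i(\zeta)$ if $\nu_i<0$.
\item[-] Circular: $\theta_i(\zeta+1)=\theta_i(\zeta)+2\pi m_i$ with an integer
$m_i\neq0$.
\end{itemize}
The string closes for every even $n$. It closes for every $n$ if both spheres are
circular and $m_1+m_2$ is even. We fix such an $n$.

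Define
\begin{equation}
\gamma_i=\min\Big\{\int_0^1\dot\vartheta^2d\zeta\ :\ \vartheta\mbox{ obeys the
$i$-th rule},\ \int_0^1\cos\vartheta\,d\zeta=\nu_i\Big\},\qquad
\Gamma=\gamma_1+\gamma_2 .
\label{gamma}
\end{equation}
In the folded case a triangle wave of amplitude $b\leq\pi$ with $\sin b/b=|\nu_i|$
is admissible. In the circular case one may rest at a pole for a length $|\nu_i|$
and wind uniformly on the remainder. Hence
\begin{equation}
\gamma_i\leq4\pi^2\quad\mbox{(folded)},\qquad\qquad
\gamma_i\leq\frac{4\pi^2m_i^2}{1-|\nu_i|}\quad\mbox{(circular)}.
\label{gbound}
\end{equation}

By weak compactness in $H^1$ the minimum is attained by some $\vartheta_i$, which
solves the pendulum equation $\ddot\vartheta_i=\Lambda_i\sin\vartheta_i$. The
solutions compatible with the rules are rotations, and librations whose half-period
is $1/l$ with $l$ odd. In both cases $|\nu_i|$ is monotonic in the elliptic modulus
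$k$ and so determines it. The cost of a libration is proportional to $l^2$, so
$l=1$. The result is given in table I. These are the functions known from the
Heisenberg model \cite{BMSZ,AFRT,Kru}.

\begin{table}[hptb]
\setlength{\tabcolsep}{0.1in}
\begin{tabular}{c|cccc}
\hline
 & $\vartheta$ & $|\nu|$ & $\gamma$ & $|\Lambda|$\\ \hline
folded & $2\arcsin[k\,{\rm sn}(2\bK\zeta)]$ & $2\bE/\bK-1$ &
$16\bK[\bE-(1-k^2)\bK]$ & $4\bK^2$\\
circular & $2\,{\rm am}(2m\bK\zeta)$ & $2(\bK-\bE)/(k^2\bK)-1$ &
$16m^2\bK\bE$ & $4m^2k^2\bK^2$\\ \hline
\end{tabular}
\caption{The minimizers of (\ref{gamma}), up to shifts of $\zeta$ and shifts of
$\vartheta$ by multiples of $\pi$. $\bK$ and $\bE$ are the complete elliptic
integrals of modulus $k$.}
\end{table}

\medskip\noindent{\bf Theorem.} {\it Let $|J_A|,|J_B|<J_R$, choose the rules and
$n$ as above, and suppose that
\begin{equation}
j\equiv\frac{J_R}{n\cT}\ \geq\ 1+\frac\Gamma4 .
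\label{thr}
\end{equation}
Then there is a real-analytic closed string (\ref{ansatz}) which obeys these rules,
carries exactly the spins $J_A,J_B,J_R$, and lies in the region $u>1/4$. Its energy
satisfies
\begin{equation}
E_0<E\leq E_0\sqrt{1+\frac{\Gamma}{108\,j^2}},\qquad\qquad
E_0=\frac{3\sqrt2\,r_*}{L^2}\,J_R .
\label{Ebound}
\end{equation}
Unless both spheres are circular and $J_A=J_B=0$, its radius is not constant and
the NS force on it does not vanish identically.}
\medskip

Here $E_0$ is the energy of the single-spin point-like string with the same $J_R$.
For two folded spheres and $n=2$, (\ref{gbound}) shows that (\ref{thr}) holds for all
$\nu_1,\nu_2$ once $J_R\geq2\cT(1+2\pi^2)\simeq21.0\,g_sM$. This gives the statement
in the abstract.

There is also a two-spin version with $J_B=J_R$. In it we set $\theta_2\equiv0$ and
$\omega_2=m_2=\gamma_2=0$, which solves the $\theta_2$ equation, and we omit all
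variables and constraints with $i=2$. The proof is the same. The exceptional case
is then a circular string with $J_A=0$.

\subsection{Minimizing the energy at fixed spins}

We treat the momentum densities $p=(p_0,p_1,p_2)$ along the rotation directions as
independent variables. The function $p_0$ has period one, and $p_i$ has the same
periodicity as $\sin\theta_i$. For $q\in H^1_{\rm loc}$ obeying the rules, with
$u\geq1/4$, and for $p\in L^2_{\rm loc}$, we minimize
\begin{equation}
Q=\int_0^1e^{2u}\Big(\frac{p_0^2+p_1^2+p_2^2}{u}+|\dot q|^2\Big)d\zeta
\label{Q}
\end{equation}
under the three constraints
\begin{equation}
\int_0^1\frac{p_0}{3}\,d\zeta=j,\qquad
\int_0^1\Big(\frac{p_0\cos\theta_i}{3}+\frac{p_i\sin\theta_i}{\sqrt6}
+\frac{\ep_i\beta}{6}\,u\,\dot\theta_i\sin\theta_i\Big)d\zeta=\nu_ij .
\label{con}
\end{equation}
All the integrands have period one. Call the infimum $\cE^2$, and put
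$\cE_0=3\sqrt{2e}\,j$.

The configuration $u=1/2$, $\theta_i=\vartheta_i$, $p=(3j,0,0)$ satisfies
(\ref{con}), because its $\beta$-term is a total derivative. Therefore
\begin{equation}
\cE^2\leq\cE_0^2+\frac{e\Gamma}{6}.
\label{up}
\end{equation}

The infimum is attained. Since $e^{2u}/u\geq2e$ and $e^{2u}\geq\sqrt e$, a minimizing
sequence has $p$ and $\dot q$ bounded in $L^2$. The inequality
$Q\geq9j^2\min_\zeta(e^{2u}/u)$ bounds $\min u$, and hence $u$ itself. A folded
$\theta_i$ passes through its centre of reflection, and a circular one may be shifted
by multiples of $2\pi$. Thus $q$ is bounded in $H^1(0,1)$. Along a subsequence $q$
converges uniformly, while $\dot q$ and $p$ converge weakly. The constraints are
linear in $(p,\dot q)$ and pass to the limit. The functional $Q$ is positive and
quadratic in $(p,\dot q)$, so it is lower semicontinuous. The limit is a minimizer.

\subsection{The minimizer stays in the physical region}

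Put $g(u)=1-2e\,ue^{-2u}$. Then $0\leq g<1$, and $g$ vanishes only at $u=1/2$. The
first constraint and the Cauchy-Schwarz inequality give
\begin{equation}
\int_0^1\frac{e^{2u}}{u}\,p_0^2\,d\zeta\ \geq\ \frac{\cE_0^2}{1-\int_0^1g\,d\zeta}
\ \geq\ \cE_0^2\Big(1+\int_0^1g\,d\zeta\Big).
\end{equation}
Together with (\ref{up}), this shows that every minimizer obeys
\begin{equation}
\int_0^1\big(e^{2u}|\dot q|^2+\cE_0^2\,g(u)\big)d\zeta\ \leq\ \cE^2-\cE_0^2
\ \leq\ \frac{e\Gamma}{6}.
\label{key}
\end{equation}

Let $w=\max(0,\frac12-u)$, so that $0\leq w\leq\frac14$. Where $w>0$ we have
\begin{equation}
e^{2u}g=e\,(e^{-2w}-1+2w)\geq2e\,w^2\Big(1-\frac{2w}{3}\Big)\geq\frac{5e}{3}w^2,
\end{equation}
and therefore $g\geq\frac53w^2$. The second term of (\ref{key}) now gives
$w_{\min}^2\leq\Gamma/(180j^2)$.

To bound the oscillation of $w$ we use the Bogomolny (or Modica-Mortola) inequality
\begin{equation}
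e^{2u}\dot u^2+\cE_0^2\,g\ \geq\ 2\cE_0\sqrt{e^{2u}g}\;|\dot u|
\ \geq\ \sqrt{30}\,e\,j\,\Big|\frac{d(w^2)}{d\zeta}\Big| .
\end{equation}
The total variation of the periodic function $w^2$ is at least
$2(w_{\max}^2-w_{\min}^2)$. Since $12\sqrt{30}>65$, we obtain from (\ref{key}) and
(\ref{thr})
\begin{equation}
w_{\max}^2\leq\frac{\Gamma}{12\sqrt{30}\,j}+\frac{\Gamma}{180j^2}
\leq\frac{\Gamma}{65j}\Big(1+\frac1j\Big)
\leq\frac4{65}\Big(1-\frac1{j^2}\Big)<\frac1{16}.
\end{equation}
Hence $u>1/4$ everywhere, and the restriction $u\geq1/4$ does not constrain small
variations.

\subsection{The minimizer solves the string equations}

Neither $\sin\theta_i$ vanishes identically, for otherwise (\ref{con}) would give
$|\nu_i|=1$. The $p$-gradients of the three constraints are therefore linearly
independent, and the Lagrange multiplier rule applies. We apply it to $Q/(2\cE)$ and
call the multipliers $\omega,\omega_1,\omega_2$. The minimizer is then a critical
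point of the Lagrangian
\begin{equation}
\frac{e^{2u}}{2\cE}\Big(\frac{|p|^2}{u}+|\dot q|^2\Big)-\xi\cdot p+\beta u\dot\mu .
\label{Lp}
\end{equation}
The Euler-Lagrange equations hold on the whole line, because every variation
supported in an interval shorter than one extends to an admissible variation.

Varying $p$ gives
\begin{equation}
p=\cE\,ue^{-2u}\,\xi .
\label{p}
\end{equation}
After $p$ is eliminated, (\ref{Lp}) becomes $L_{\cal N}-\cE/2$ with
${\cal N}=\cE e^{-2u}$. So $q$ is an $H^1$ weak solution of the equations of
(\ref{LN}). These give $\ddot q\in L^1_{\rm loc}$, hence $q\in C^1$, and then $q$ is
a classical, analytic solution.

The conserved energy of $L_{\cal N}$ is
\begin{equation}
\frac{1}{2\cE}\Big[e^{2u}\Big(\frac{|p|^2}{u}+|\dot q|^2\Big)-\cE^2\Big].
\end{equation}
Its integral over a cell is $(Q-\cE^2)/(2\cE)=0$, so it vanishes. This is the
conformal constraint. Thus $q$ solves (\ref{equ})--(\ref{vir}) with
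$ds=\cE e^{-2u}d\zeta$, and the multipliers are the angular velocities.

By (\ref{p}) we have $p\,d\zeta=u\xi\,ds$. Comparing (\ref{con}) with
(\ref{charges}), the string made of $n$ cells has the prescribed spins, and its
energy is $E=nr_s\cE/(2\pi\alpha')$. Each $\theta_i$ is nonconstant. This is clear
for the circular rule, and a constant folded $\theta_i$ would have $\sin\theta_i=0$.
Hence (\ref{key}) gives (\ref{Ebound}).

Finally, suppose that $u$ is constant. By the Proposition $\omega_1=\omega_2=0$.
Then $p_1=p_2=0$, $p_0$ is constant, and the $\theta_i$ are linear in $\zeta$. A
nonconstant linear function cannot obey the folded rule, and for the circular rule
(\ref{con}) gives $\nu_i=0$. This is the exceptional case of the Theorem. In all
other cases $u$ is not constant, and the NS force is nonzero by section
\ref{sec:force}. The Theorem is proved.

Conversely, every solution in the physical region with the same rules and spins
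defines an admissible pair $(q,p)$ through (\ref{p}). Our string therefore has the
lowest energy among them.

\section{Large-spin limit}

We now let $j\to\infty$ with the rules and the $\nu_i$ fixed. Each argument below
applies to an arbitrary sequence of minimizers. The estimates are therefore uniform
in the choice of minimizer and in $\beta\in[0,\sqrt2]$. (The value $\beta=0$ is
allowed here, since only the last assertion of the Theorem used $\beta\neq0$.)

\subsection{Energy/charge relation}

By (\ref{key}), the functions $e^u$ are equicontinuous and $\int g\,d\zeta\to0$.
Hence $u\to1/2$ uniformly. We also have
\begin{equation}
Q\geq\cE_0^2+2e\int_0^1\big[(p_0-3j)^2+p_1^2+p_2^2\big]d\zeta ,
\label{pb}
\end{equation}
so the integral on the right stays bounded. Then (\ref{con}) gives
$\int\cos\theta_i\,d\zeta=\nu_i+O(1/j)$, and every weak $H^1$ limit of $\theta_i$ is
admissible in (\ref{gamma}). It follows that
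$\liminf\int\dot\theta_i^2d\zeta\geq\gamma_i$.

On the other hand, (\ref{key}) gives
$\limsup\sum_i\int\dot\theta_i^2d\zeta\leq\Gamma$. Along subsequences $\theta_i$ thus
converges strongly in $H^1$ to a profile $\vartheta_i$ of table I, and
$\cE^2-\cE_0^2\to e\Gamma/6$. This proves
\begin{equation}
E=\frac{3\sqrt2\,r_*}{L^2}J_R\left[1+\frac{n^2\cT^2}{216\,J_R^2}
(\gamma_1+\gamma_2)+o(j^{-2})\right].
\label{disp}
\end{equation}

\subsection{Radial profile}

Equations (\ref{p}) and (\ref{pb}) give $\omega_i=O(1/j)$ and $\omega\to3\sqrt{2e}$.
Hence $V\to2e$, and (\ref{vir}) gives $u'\to0$ uniformly. In terms of $\zeta$,
(\ref{eqth}) becomes
\begin{equation}
\frac{d}{d\zeta}\big(e^{2u}\dot\theta_i\big)
=\cE^2\omega_i\,e^{-2u}\sin\theta_i\,\big[\sqrt{2e}+o(1)\big].
\label{thz}
\end{equation}
Multiply by $\sin\theta_i$, integrate by parts, and compare with
$-\int\dot\vartheta_i^2\cos\vartheta_i\,d\zeta=\Lambda_i\int\sin^2\vartheta_i\,d\zeta$.
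The result is
\begin{equation}
\omega_i=\frac{\sqrt{2e}\,\Lambda_i}{36\,j^2}+o(j^{-2}).
\label{om}
\end{equation}
So the right side of (\ref{thz}) is bounded, and $\theta_i\to\vartheta_i$ in $C^1$.
In particular $\theta_i'=O(j^{-1})$ and $\theta_i''=O(j^{-2})$. Since (\ref{equ})
gives $u''=O(1)$, we also have $\theta_i'''=O(j^{-2})$. Consequently $V'$ and $\mu'$
are $O(j^{-3})$, while $V''$, $\mu''$ and $\mu'''$ are $O(j^{-4})$.

By the maximum principle, a periodic solution of $v''-2e^{2u}v=F$ obeys
$\sup|v|\leq\sup|F|/(2\sqrt e)$. We apply this to the first two derivatives of
(\ref{equ}). For $v=u'$ we have $F=\beta\mu''-V'/2$, so $u'=O(j^{-3})$. For $v=u''$
we have $F=4e^{2u}u'^2+\beta\mu'''-V''/2$, so $u''=O(j^{-4})$. Equation (\ref{equ})
then gives
\begin{equation}
u=\frac12\ln\frac V2-\frac{\beta\mu'}{V}+O(j^{-4}).
\label{prof}
\end{equation}
Eliminating $V$ between (\ref{equ}) and (\ref{vir}) gives
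$e^{2u}(1-2u)=\frac16(\theta_1'^2+\theta_2'^2)+O(j^{-3})$, that is,
\begin{equation}
\ln\frac{r}{r_*}=-\frac{\dot\vartheta_1^2+\dot\vartheta_2^2}{216\,j^2}+o(j^{-2}).
\end{equation}
The string sags towards the infrared where it is most stretched. For uniform
winding this agrees with the exact circular solution of \cite{Wang}.

\subsection{Contribution of the NS field}

Consider the two-spin strings and drop the index $i=1$. Now $V$ is a function of
$\mu$ alone, and (\ref{om}) gives
\begin{equation}
\mu'=-\frac{e\,\Lambda\,\dot\vartheta\sin\vartheta}{648\,j^3}+o(j^{-3}).
\label{mup}
\end{equation}
The two strands of a folded string pass through a given $\theta$ with the same $V$
and, at leading order, with opposite $\mu'$. By (\ref{prof}) they are separated
radially by
\begin{equation}
\Delta\ln r=\frac{\beta\,|\Lambda\,\dot\vartheta\sin\vartheta|}{648\,j^3}+o(j^{-3}),
\end{equation}
and their order is reversed across the pole. The NS force thus opens the fold into a
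figure eight in the $(\theta,r)$ plane.

To find its effect on the energy, we vary $\beta$ with the metric and the spins
fixed. Take a minimizer at coupling $\beta$. It becomes admissible at $\beta+\delta$
after the replacement
\begin{equation}
p_1\to p_1-\delta\,\sin\theta\;
\frac{\int_0^1u\,\dot\theta\sin\theta\,d\zeta}
{\sqrt6\int_0^1\sin^2\theta\,d\zeta}.
\end{equation}
Inserting this in (\ref{Q}) and using (\ref{p}), we find
\begin{equation}
\cE^2(\beta+\delta)\leq\cE^2(\beta)+2\delta\,\cE(\beta)\int_{\rm cell}u\,d\mu
+O(\delta^2).
\end{equation}
This holds for both signs of $\delta$, and uniformly in $\beta$ at fixed large $j$.
Hence $\cE(\beta)$ is Lipschitz, and $d\cE/d\beta=\int_{\rm cell}u\,d\mu$ for almost
every $\beta$.

Now insert (\ref{prof}). Its first term is a function of $\mu$ and integrates to
zero. A cell has $s$-length $(\cE_0/e)(1+o(1))$, so the remainder contributes
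$O(j^{-6})$. The second term, with (\ref{mup}), gives
\begin{equation}
\frac{d\cE}{d\beta}=-\frac{\beta\,\cE_0\,\Lambda^2}{2\cdot648^2\,j^6}
\int_0^1\dot\vartheta^2\sin^2\vartheta\,d\zeta+o(j^{-5}).
\end{equation}
We evaluate the integral with table I and the standard formula
\begin{equation}
\int_0^{\bK}{\rm sn}^2z\,{\rm cn}^2z\,{\rm dn}^2z\,dz=\frac{D(k)}{15k^4},\qquad
D(k)=2(1-k^2+k^4)\bE-(1-k^2)(2-k^2)\bK .
\end{equation}
For both rules $\Lambda^2\int_0^1\dot\vartheta^2\sin^2\vartheta\,d\zeta
=1024\,m^6\bK^5D/15$, where $m=1$ for the folded string. Integrating over $\beta$,
we arrive at
\begin{equation}
E(\beta)-E(0)=-E_0\left[\frac{4\beta^2m^6}{15\cdot3^8}\,\bK^5D(k)
\Big(\frac{n\cT}{J_R}\Big)^6+o(j^{-6})\right].
\label{NS}
\end{equation}
The coefficient $D(k)$ is positive for $k>0$, so the NS coupling lowers the energy.
It vanishes only for the uniform circular string, on which the flux exerts no force.

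\section{Summary and Discussions}

We have shown that the NS field does not forbid spinning strings on which it acts.
It forces them to extend along the radius. Such strings exist with finite energy for
all spins in the cone $|J_A|,|J_B|<J_R$ above the threshold (\ref{thr}). Their energy
obeys (\ref{Ebound}) at finite spin and (\ref{disp}) at large spin.

The threshold is sufficient, and we do not claim that it is optimal. At finite spin
the solutions are characterized by a minimum principle and are not given in closed
form. They minimize the energy within a symmetry class, so their stability under
general perturbations is a separate question. Strings with $\sigma$-dependent
$\phi_i$ or $\psi$ have not been considered.

\subsection{Comparison with $AdS_5\times T^{1,1}$}

In the conformal case the string rests at the centre of global $AdS_5$, and the
elliptic solutions of \cite{Kim} have one active sphere. Here both spheres and the
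radius are dynamical. The first correction in (\ref{disp}) is nevertheless a sum of
two Heisenberg energies, as the reduced action of \cite{BK} would suggest. The new
features are the radial sag at order $j^{-2}$, the opening of the fold at order
$j^{-3}$, and the energy shift (\ref{NS}).

The confinement of the strings to the infrared has a simple origin. Integrating
(\ref{equ}) around the string and using (\ref{vir}) gives
\begin{equation}
\oint\Big[|q'|^2+\Big(u-\frac12\Big)V\Big]ds=0 .
\end{equation}
Every closed string (\ref{ansatz}) that is not point-like must therefore enter the
region $r<r_*$. This extends the bound observed in \cite{Wang} for circular strings.

\subsection{Questions in the dual gauge theory}

The cone $|J_A|,|J_B|\leq J_R$ is the range of charges of holomorphic single traces
of the $A_iB_j$. It is natural to associate our strings with states created by these
operators, with $E$ as their mass. We have not derived this identification. It would
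make (\ref{NS}) a term of third order in $(g_sM)^2/J_R^2$ in the effective spin
chain.

Like the finite-energy solutions of \cite{Wang}, ours lie near $r_*$. The curvature
there is small for $g_sM\gg1$, but the deformation of the conifold \cite{KS} is not
parametrically negligible. A quantitative comparison with the confining vacuum
therefore requires the Klebanov-Strassler geometry. There $J_R$ is not conserved, and
the minimum principle would have to be reformulated with the two remaining spins.

\end{document}
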